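\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{subsection}

\title[Uniform bounds from temperedness]{Uniform Bounds for Representations of $p$-adic $\GL_N$ from Temperedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Dalal, Gerbelli-Gauthier and Marshall on irreducible representations of $p$-adic $\GL_N$. The first bounds the dimension of the vectors fixed by a principal congruence subgroup, uniformly in terms of the GK-dimension. Our proof needs no bound on the support of Whittaker functions: it uses the Kirillov model and the basic estimate for tempered matrix coefficients. A supplementary argument removes the $\eps$ from the exponent. The second theorem compares GK-dimension with matrix coefficient decay, and we reduce it to the Cauchy--Schwarz inequality.
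\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb Q_p$, $\OO$ is its valuation ring, $\varpi$ is a uniformizer, and $q=|\OO/\varpi|$. Motivated by the problem of counting automorphic representations, Dalal, Gerbelli-Gauthier and Marshall \cite{DGM} use the Gelfand--Kirillov dimension of an irreducible smooth representation $\pi$ of $\GL_N(F)$ to control:
\begin{itemize}
\item[(i)] how many vectors of $\pi$ are fixed by a congruence subgroup,
\item[(ii)] how fast the matrix coefficients of $\pi$ decay.
\end{itemize}
This paper simplifies the proofs of both results and sharpens the first.

\subsection{Analytic invariants}

\subsubsection{Fixed-Vector Growth}
For $\ell\ge1$, put $K_\ell=1+\varpi^\ell M_N(\OO)$. The \emph{GK-dimension} $d_{GK}(\pi)$ is half the largest dimension of a nilpotent orbit occurring in the local character expansion of $\pi$. For a fixed $\pi$ one has $\dim\pi^{K_\ell}\asymp q^{\ell d_{GK}(\pi)}$ as $\ell\to\infty$. The problem is to make the upper bound independent of $\pi$.

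\subsubsection{Matrix Coefficient Decay}
For unitarizable $\pi$, let $p(\pi)\in[2,\infty]$ be the infimum of the $p\ge2$ for which all smooth matrix coefficients of $\pi$ are $L^p$ modulo the center.

\subsection{Results}
Our main result is a new proof of \cite[Thm 1.2.1]{DGM}, in the following form.

\begin{thm}[Theorem \ref{thm:general}]\label{thm:main}
There is a constant $C=C_{N,F}$ such that for every irreducible smooth representation $\pi$ of $\GL_N(F)$ and every $\ell\geq1$,
\[
\dim\pi^{K_\ell}\le C\,\ell^{N-1}q^{\ell d_{GK}(\pi)}.
\]
In particular, $\dim\pi^{K_\ell}\le C_{\eps,N,F}\,q^{\ell(d_{GK}(\pi)+\eps)}$ for all $\eps>0$.
\end{thm}

The difficulty lies with supercuspidal representations $\rho$. For these, \cite{DGM} quotes Marshall--Shin \cite[Lem A.1]{MS}, who count Whittaker functions on a region that contains their support by a theorem of Lapid \cite{Lap}. Lapid's proof uses the Rankin--Selberg functional equation, the formula for the formal degree in terms of the conductor of $\rho\times\rho^\vee$, and Howe's theorem that formal degrees are integers. Related support bounds follow from the Bushnell--Kutzko classification (see \cite[\S1]{Lap}), and have recently been proved for all reductive groups by motivic integration \cite{GLMS}.

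We keep the coset count of \cite{MS} but do not bound any support. Instead we write $\dim\rho^{K_\ell}$ as a trace in the Kirillov model and split it over the Iwasawa cells of $\GL_{N-1}$. The cell of a diagonal matrix $t$ has volume $\delta_{\GL_{N-1}}(t)^{-1}$. Temperedness bounds the square of a Kirillov function on this cell by roughly $\delta_{\GL_N}(t)$. The product is $|\det t|$, so distant cells are negligible.

We then pass to Speh representations and to general ones, in the same order as \cite{DGM}. The Speh step there uses degenerate Whittaker models and a result of Lapid--Mao. Here we restrict an induced representation to the mirabolic subgroup, an idea that appears in Suzuki's work on the growth of a fixed representation \cite[\S3.1]{Suz}. Both steps then follow from a single lemma. The proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:fixed}.

Section \ref{sec:sharp} adds one more observation to obtain the optimal order of growth, which to our knowledge is new.

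\begin{thm}[Theorem \ref{thm:sharp}]
Theorem \ref{thm:main} holds without the factor $\ell^{N-1}$.
\end{thm}

Section \ref{sec:unc}, which is independent of Sections \ref{sec:fixed} and \ref{sec:sharp}, reproves the ``uncertainty principle'' \cite[Thm 1.2.3]{DGM}.

\begin{thm}[Theorem \ref{thm:unc}]
Let $N\ge2$, let $\pi$ be irreducible and unitarizable, and put $g(\pi)=1-2d_{GK}(\pi)/(N(N-1))$. Then
\[
g(\pi)\le 1-\frac2{p(\pi)}\le g(\pi)^{1/2}+\frac2N,
\]
and the term $2/N$ can be omitted if $\pi$ is of Arthur type.
\end{thm}

The original proof computes $p(\pi)$ exactly, using Jacquet modules of ladder representations and two combinatorial lemmas that locate a maximum. We bound every term of that maximum at once, so these steps are not needed.

\subsubsection*{Notational Conventions}
Write $G=G_N=\GL_N(F)$, $K=\GL_N(\OO)$, $\nu=|\det|$, and $Z_G$ for the center. Let $B$ and $B^-$ be the upper and lower triangular subgroups, $U$ the unipotent radical of $B$, and $\delta$ the modulus character of $B$. The mirabolic subgroup $P$ consists of the matrices with last row $(0,\dots,0,1)$. Primed symbols $K',K'_\ell,U',\delta'$ refer to $G_{N-1}$, placed in the upper left corner. Compact groups carry probability measures, and $e_\ell$ denotes averaging over $K_\ell$. Constants implied by $\ll$ depend only on $N$ and $F$.

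For $a\in\Z^{N-1}$, put $a_N=0$, $|a|=\sum a_i$, and $t_a=\diag(\varpi^{a_1},\dots,\varpi^{a_N})$. Then $\delta(t_a)=q^{-|a|}\delta'(t_a)$. We call $a$ \emph{dominant} if $a_1\ge\dots\ge a_N=0$.

\section{Background}

\subsection{Zelevinsky Classification}
A \emph{segment} of length $d$ is a set $\Delta=\{\rho,\nu\rho,\dots,\nu^{d-1}\rho\}$ with $\rho$ supercuspidal. We write $\times$ for normalized parabolic induction and use three standard facts.

\begin{itemize}
\item[(Z1)] The product $\rho\times\dots\times\nu^{d-1}\rho$ has a unique irreducible subrepresentation $Z(\Delta)$, called a \emph{Speh representation}. It remains irreducible on the mirabolic subgroup \cite[\S3.1, Rmk 3.6]{Zel}.
\item[(Z2)] If no $\Delta_i$ precedes a later $\Delta_j$ in the sense of \cite[\S4.1]{Zel}, then $Z(\Delta_1)\times\dots\times Z(\Delta_r)$ has a unique irreducible subrepresentation $Z(\Delta_1,\dots,\Delta_r)$. Every irreducible representation arises in this way \cite[Thm 6.1]{Zel}.
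\item[(Z3)] If $\Delta_i$ has length $d_i$ and consists of representations of $G_{N_i}$, then by \cite[\S II.2]{MW}, together with \cite{Var} when $p=2$,
\[
d_{GK}\bigl(Z(\Delta_1,\dots,\Delta_r)\bigr)=\tfrac12\Bigl(N^2-\sum_i N_id_i^2\Bigr).
\]
\end{itemize}

\subsection{Kirillov Models}
A nontrivial character $\psi$ of $F$ defines the character $\psi(u)=\psi(\sum_i u_{i,i+1})$ of $U$.

\begin{thm}[Gelfand--Kazhdan; see {\cite[\S5]{BZ76}, \cite[Thm 4.4]{BZ77}}]\label{thm:kirillov}
Let $\rho$ be a unitary supercuspidal representation of $G_N$, with $N\geq2$. Then $\rho$ can be realized on the smooth functions $f:P\to\C$ that satisfy $f(ux)=\psi(u)f(x)$ for $u\in U$ and have compact support modulo $U$, with $P$ acting by right translation. The norm
\begin{equation}\label{eq:norm}
\|f\|^2=\int_{U\bs P}|f|^2=\sum_{a\in\Z^{N-1}}\delta'(t_a)^{-1}\int_{K'}|f(t_ak)|^2\,dk
\end{equation}
is $G$-invariant.
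\end{thm}

For the last assertion, Frobenius reciprocity identifies the $P$-invariant sesquilinear forms on $\rho$ with its Whittaker functionals, which form a line. So \eqref{eq:norm} is proportional to the $G$-invariant norm.

\subsection{Tempered Matrix Coefficients}
Extend $\delta$ to $G=BK$ by right $K$-invariance, and let $\Xi(g)=\int_K\delta^{1/2}(kg)\,dk$. Harish-Chandra's estimate \cite[Lem II.1.1]{Wal} gives a constant $c=c_N$ such that
\begin{equation}\label{eq:HC}
\Xi(t_a)\ll\delta(t_a)^{1/2}(1+|a|)^c\qquad\text{for dominant }a.
\end{equation}
The next lemma is a case of the Cowling--Haagerup--Howe inequality \cite{CHH}. We recall its proof, which is Herz's majorization argument.

\begin{lem}\label{lem:CHH}
If $\rho$ is irreducible, unitary and square-integrable modulo $Z_G$, then
\[
|\langle\rho(g)v,w\rangle|\le[K:K_\ell]\,\Xi(g)\,\|v\|\|w\|\qquad(v,w\in\rho^{K_\ell}).
\]
\end{lem}

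\begin{proof}
By Schur orthogonality, realize $\rho$ isometrically on functions on $G$ that are square-integrable modulo $Z_G$, with $G$ acting on the right. The function $v^*(x)=\max_{k\in K}|v(xk)|$ is right $K$-invariant and satisfies $\|v^*\|^2\le[K:K_\ell]\|v\|^2$. With $db$ a left Haar measure,
\[
|\langle\rho(g)v,w\rangle|\le\int_K\int_{Z_G\bs B}v^*(bkg)\,w^*(b)\,db\,dk.
\]
By Cauchy--Schwarz, the inner integral is at most $\delta^{1/2}(kg)\|v^*\|\|w^*\|$.
\end{proof}

Finally, $K_\ell=(U\cap K_\ell)(B^-\cap K_\ell)$, and $t_a^{-1}(B^-\cap K_\ell)t_a\subset K_\ell$ for dominant $a$. Hence in any smooth representation $\pi$,
\begin{equation}\label{eq:iwahori}
e_\ell\,\pi(t_a)v=\int_{U\cap K_\ell}\pi(ut_a)v\,du\qquad(v\in\pi^{K_\ell},\ a\text{ dominant}).
\end{equation}

\section{Fixed Vector Bounds}\label{sec:fixed}

\subsection{Supercuspidals}
Put $D=N(N-1)/2$, the GK-dimension of a supercuspidal representation of $G_N$.

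\begin{prop}\label{prop:cusp}
If $\rho$ is a supercuspidal representation of $G_N$, then $\dim\rho^{K_\ell}\ll\ell^{N-1}q^{\ell D}$.
\end{prop}

\begin{proof}
We may assume that $N\ge2$ and, after an unramified twist, that $\rho$ is unitary. Use the model of Theorem \ref{thm:kirillov}, with $\psi$ trivial on $\varpi^\ell\OO$ but not on $\varpi^{\ell-1}\OO$. Define
\[
R_a:\rho^{K_\ell}\to L^2(K'),\qquad (R_af)(k)=\delta'(t_a)^{-1/2}f(t_ak).
\]
Equation \eqref{eq:norm} says that $\sum_aR_a^*R_a$ is the identity. Therefore $\|R_a\|\le1$, and
\begin{equation}\label{eq:trace}
\dim\rho^{K_\ell}=\sum_a\tr(R_a^*R_a)\le\sum_a\rk(R_a)\,\|R_a\|^2.
\end{equation}
Let $f\in\rho^{K_\ell}$. Since $f(t_ak)=(\rho(k)f)(t_a)$ and $K'$ acts unitarily on $\rho^{K_\ell}$, it suffices to treat $k=1$ when bounding these values.

\emph{Ranks.} For $u\in U\cap K_\ell$ we have $f(t_a)=f(t_au)=\psi(t_aut_a^{-1})f(t_a)$. If $a_i<a_{i+1}$ for some $i$, this character of $u$ is nontrivial. So $R_a=0$ unless $a$ is dominant.

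The double cosets $(U'\cap K')\bs K'/K'_\ell$ all have the same measure, and their number is
\[
[\GL_{N-1}(\OO/\varpi^\ell):U'(\OO/\varpi^\ell)]\le q^{\ell D}.
\]
On each of them, $R_af$ is determined by one value and has constant modulus. It follows, taking $a=0$ for the second inequality, that
\begin{equation}\label{eq:rank}
\rk(R_a)\le q^{\ell D}\qquad\text{and}\qquad|f(1)|^2\le q^{\ell D}\|f\|^2.
\end{equation}

\emph{Norms.} Let $a$ be dominant, and put $h=e_\ell\rho(t_a)f\in\rho^{K_\ell}$. As $\psi$ is trivial on $U\cap K_\ell$, equation \eqref{eq:iwahori} gives $h(1)=f(t_a)$. Since $\|h\|^2=\langle\rho(t_a)f,h\rangle$, Lemma \ref{lem:CHH} gives $\|h\|\le q^{N^2\ell}\,\Xi(t_a)\|f\|$. Applying \eqref{eq:rank} to $h$, we find
\[
|f(t_a)|^2\le q^{3N^2\ell}\,\Xi(t_a)^2\|f\|^2.
\]
By \eqref{eq:HC} and the identity $\delta(t_a)=q^{-|a|}\delta'(t_a)$,
\[
\|R_a\|^2\le q^{3N^2\ell}\,\Xi(t_a)^2/\delta'(t_a)\ll q^{3N^2\ell-|a|/2}.
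\]
In particular,
\begin{equation}\label{eq:tail}
\|R_a\|^2\ll q^{-|a|/4}\qquad\text{when }|a|>12N^2\ell.
\end{equation}

There are $\ll\ell^{N-1}$ dominant $a$ with $|a|\le12N^2\ell$, and each contributes at most $q^{\ell D}$ to \eqref{eq:trace}. By \eqref{eq:tail}, all the others together contribute $\ll q^{\ell D}$.
\end{proof}

\subsection{Inductions and Speh Representations}
The first part of the next lemma is standard. The second follows the idea of \cite[\S3.1]{Suz}.

\begin{lem}\label{lem:ind}
Let $\pi_1,\pi_2$ be irreducible representations of $G_{n_1},G_{n_2}$ with $n_1+n_2=N$, and let $\pi\subset\pi_1\times\pi_2$ be irreducible. Then
\[
\dim\pi^{K_\ell}\ll q^{\ell n_1n_2}\dim\pi_1^{K_\ell}\dim\pi_2^{K_\ell}.
\]
If $\pi|_P$ is irreducible, then $n_1n_2$ can be replaced by $n_1(n_2-1)$.
\end{lem}

\begin{proof}
Let $Q\supset B$ be the parabolic of type $(n_1,n_2)$, and view $f\in\pi^{K_\ell}$ as a function $G\to\pi_1\otimes\pi_2$. Since $K$ normalizes $K_\ell$, the values of $f$ on $K$ lie in $\pi_1^{K_\ell}\otimes\pi_2^{K_\ell}$. As $G=QK$, the function $f$ is determined by its values at representatives of $(Q\cap K)\bs K/K_\ell$. This is the set of $\OO/\varpi^\ell$-points of a Grassmannian of dimension $n_1n_2$, so it has $\ll q^{\ell n_1n_2}$ elements.

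The functions in $\pi$ that vanish on $P$ form a $P$-subrepresentation. It is proper, since any nonzero function has a $G$-translate that is nonzero at $1$. If $\pi|_P$ is irreducible, it is therefore zero. As $P\subset BK'\subset QK'$, the function $f$ is then determined by its values at representatives of $(Q\cap K')\bs K'/K'_\ell$. The corresponding Grassmannian has dimension $n_1(n_2-1)$.
\end{proof}

\subsection{General Representations}

\begin{thm}\label{thm:general}
For every irreducible smooth representation $\pi$ of $G_N$, we have $\dim\pi^{K_\ell}\ll\ell^{N-1}q^{\ell d_{GK}(\pi)}$.
\end{thm}

\begin{proof}
We induct on $N$, the supercuspidal case being Proposition \ref{prop:cusp}. Otherwise write $\pi=Z(\Delta_1,\dots,\Delta_r)$.

If $r\ge2$, let $\pi_1=Z(\Delta_1,\dots,\Delta_{r-1})$ and $\pi_2=Z(\Delta_r)$. Then $\pi\subset\pi_1\times\pi_2$ by the uniqueness in (Z2), and (Z3) gives
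\[
d_{GK}(\pi)=d_{GK}(\pi_1)+d_{GK}(\pi_2)+n_1n_2.
\]

If $r=1$, write $\Delta_1=\{\rho,\dots,\nu^{d-1}\rho\}$ with $d\ge2$ and $\rho$ a representation of $G_n$. Let $\pi_1=Z(\{\rho,\dots,\nu^{d-2}\rho\})$ and $\pi_2=\nu^{d-1}\rho$, so that $n_1=(d-1)n$ and $n_2=n$. By (Z1), $\pi\subset\pi_1\times\pi_2$ and $\pi|_P$ is irreducible. By (Z3),
\[
d_{GK}(\pi)=\tfrac12d^2n(n-1)=d_{GK}(\pi_1)+d_{GK}(\pi_2)+n_1(n_2-1).
\]

In both cases, Lemma \ref{lem:ind} and the inductive hypothesis give the bound.
\end{proof}

\section{Removing the Polynomial Factor}\label{sec:sharp}

The factor $\ell^{N-1}$ arose from using the same rank bound on every cell. We now show that the ranks decay as $a$ grows. Keep the notation of Proposition \ref{prop:cusp}, and suppose that $\ell=2n$ is even and $\rho^{K_\ell}\neq0$.

\subsection{Characteristic Polynomials}
Let $L=M_N(\OO)$. The characters of the abelian group $K_n/K_{2n}$ are
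\[
\chi_X(1+y)=\psi(\tr Xy),\qquad X\in L/\varpi^nL.
\]
Let $\rho^{K_\ell}=\bigoplus_XV_X$ be the eigenspace decomposition. The next lemma is the intertwining argument of Howe's Kirillov theory \cite{How}.

\begin{lem}\label{lem:charpoly}
All $X$ with $V_X\ne0$ have the same characteristic polynomial $\Phi\in(\OO/\varpi^n)[x]$.
\end{lem}

\begin{proof}
Suppose that $V_X$ and $V_Y$ are nonzero, and lift $X,Y$ to $L$. By irreducibility, some $\rho(g)V_X$ is not orthogonal to $V_Y$. Then $\chi_Y(k)=\chi_X(g^{-1}kg)$ for all $k$ in
\[
K_n\cap gK_ng^{-1}=1+\varpi^n(L\cap gLg^{-1}).
\]
The lattice $\varpi^nL$ is self-dual under $\psi(\tr xy)$, and the dual of an intersection is the sum of the duals. So $Y-gXg^{-1}\in\varpi^nL+\varpi^ngLg^{-1}$. This says that, after changing the lifts, $X$ and $Y$ are conjugate.
\end{proof}

\begin{lem}\label{lem:rankdecay}
Let $a$ be dominant and put $m=\min\{n,\max_i(a_i-a_{i+1})\}$. Then $\rk(R_a)\le Nq^{\ell D-m/N}$.
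\end{lem}

\begin{proof}
Call $X$ \emph{relevant} if $f(t_a)\ne0$ for some $f\in V_X$. In that case $\chi_X(u)=\psi(t_aut_a^{-1})$ on $U\cap K_n$, which means that
\begin{equation}\label{eq:hess}
X_{i+1,i}=\varpi^{a_i-a_{i+1}},\qquad X_{j,i}=0\quad(j>i+1).
\end{equation}
Let $S$ be the set of upper left $(N-1)\times(N-1)$ blocks of relevant $X$. This block determines $\chi_X|_{K'_n}$.

Take $f\in\rho^{K_\ell}$ and $k\in K'$. Decomposing $\rho(k)f$ into eigenvectors shows that the function $\kappa\mapsto f(t_a\kappa k)$ on $K'_n$ lies in the span of the $|S|$ characters attached to $S$. Since $K'$ is a union of at most $q^{nD}$ sets $(U'\cap K')K'_nk$, we get $\rk(R_a)\le q^{nD}|S|$.

To count $S$, choose $r\le N-1$ with $a_r-a_{r+1}\ge m$. Modulo $\varpi^m$, a relevant $X$ is block upper triangular, and its first block is its upper left $r\times r$ corner $Y$. By Lemma \ref{lem:charpoly} and Cayley--Hamilton, $\Phi(Y)\equiv0\pmod{\varpi^m}$.

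There are $q^{nD}$ matrices of size $N-1$ over $\OO/\varpi^n$ whose entries below the diagonal are given by \eqref{eq:hess}. Partition them into lines $\{H+zI:z\in\OO/\varpi^n\}$. Along a line, the $(1,1)$ entry of $\Phi(Y)$ is a monic polynomial of degree $N$ in $z$, which we lift to $\OO[z]$. Its value at $z\in\OO$ can be divisible by $\varpi^m$ only if $z$ is within $q^{-m/N}$ of one of its $N$ roots in $\overline F$. Such $z$ have measure at most $Nq^{-m/N}$. Hence $|S|\le Nq^{nD-m/N}$.
\end{proof}

\subsection{The Sharp Bound}

\begin{thm}\label{thm:sharp}
For every irreducible smooth representation $\pi$ of $G_N$, we have $\dim\pi^{K_\ell}\ll q^{\ell d_{GK}(\pi)}$.
\end{thm}

\begin{proof}
The induction in Theorem \ref{thm:general} reduces us to a supercuspidal $\rho$. Since $\rho^{K_\ell}\subset\rho^{K_{\ell+1}}$, we may take $\ell=2n$. For dominant $a$ we have $\max_i(a_i-a_{i+1})\ge|a|/N^2$. If also $|a|\le12N^2\ell$, then $m\ge|a|/(24N^2)$ in Lemma \ref{lem:rankdecay}. Using \eqref{eq:rank} and \eqref{eq:tail} for the remaining $a$, we deduce from \eqref{eq:trace} that
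\[
\dim\rho^{K_\ell}\ll q^{\ell D}\sum_{a\text{ dominant}}q^{-|a|/(24N^3)}\ll q^{\ell D}.\qedhere
\]
\end{proof}

\section{Matrix Coefficient Decay and Uncertainty}\label{sec:unc}

\subsection{Unitarizable Representations}
Let $\rho$ be a unitary supercuspidal representation of $G_n$, and $\tau$ the associated generalized Steinberg representation of $G_{nb}$. Write $u(\tau,d)$ for the Langlands quotient of $\nu^{(d-1)/2}\tau\times\dots\times\nu^{(1-d)/2}\tau$. We use two results of Tadi\'c \cite{Tad}:
\begin{itemize}
\item The Zelevinsky data of $u(\tau,d)$ are $b$ segments of length $d$, made of twists of $\rho$.
\item Every unitarizable irreducible $\pi$ is a product of representations $\nu^xu(\tau,d)$ with $-1/2<x<1/2$, in which the factors with $x\neq0$ come in pairs $\nu^{\pm x}u(\tau,d)$.
\end{itemize}
One says that $\pi$ is of \emph{Arthur type} if every $x$ is $0$. The Langlands and Zelevinsky data of an irreducible product are the unions of those of its factors \cite[\S2]{LM}.

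Repeat the pair $(d,x)$ of each factor $nb$ times, to obtain a list $(d_j,x_j)_j$ with $\sum d_j=N$ and $\sum d_jx_j=0$. By (Z3),
\begin{equation}\label{eq:g}
g(\pi)=\frac{\sum_jd_j(d_j-1)}{N(N-1)}.
\end{equation}
Write $\pi$ as the Langlands quotient of $I=\nu^{y_1}\tau_1\times\dots\times\nu^{y_r}\tau_r$, where $\tau_i$ is a unitary discrete series representation of $G_{n_i}$ and $y_1\ge\dots\ge y_r$. Repeating each $y_i$ exactly $n_i$ times gives a list $\xi_1\ge\dots\ge\xi_N$. It is the decreasing rearrangement of the strings
\[
x_j+\tfrac{d_j-1}2,\quad x_j+\tfrac{d_j-3}2,\quad\dots,\quad x_j-\tfrac{d_j-1}2.
\]
In particular, $\xi_{N+1-i}=-\xi_i$. Put $\sigma_i=\xi_1+\dots+\xi_i\geq0$.

\subsection{Matrix Coefficient Decay}
The following estimates are in the style of Casselman's integrability criterion. The second is in fact an equality \cite[Prop 6.2.1]{DGM}, but we do not need this.

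\begin{lem}\label{lem:decay}
We have
\[
\frac{2\xi_1}{N-1}\le1-\frac2{p(\pi)}\le\max_{1\le i<N}\frac{2\sigma_i}{i(N-i)}.
\]
\end{lem}

\begin{proof}
For the first inequality, assume that $\xi_1>0$, so that $i:=n_1<N$. Taking Hermitian duals embeds $\pi$ in $\nu^{-y_1}\tau_1\times\dots\times\nu^{-y_r}\tau_r$. Evaluation at $1$, followed by a suitable smooth linear form, gives a nonzero functional $\lambda$ on $\pi$. It is invariant under $U\cap K_\ell$ for large $\ell$. For $t=\diag(\varpi I_i,I_{N-i})$ it satisfies
\[
\lambda\circ\pi(t)=z\lambda,\qquad|z|=q^{i\xi_1-i(N-i)/2}.
\]
Choose such an $\ell$ and a vector $v\in\pi^{K_\ell}$ with $\lambda(v)=1$. By \eqref{eq:iwahori}, the matrix coefficient $\lambda(e_\ell\pi(g)v)$ equals $z^m$ on $K_\ell t^mK_\ell$ for $m\geq0$. These double cosets are disjoint modulo $Z_G$, and their volumes are proportional to $q^{mi(N-i)}$. If the coefficient is $L^p$, then $|z|^pq^{i(N-i)}\le1$, that is, $2\xi_1/(N-i)\le1-2/p$. The last inequality also holds for $p=\infty$, because the coefficient is bounded. This proves the first claim.

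For the second, every matrix coefficient $\phi$ of $\pi$ is a coefficient of $I$, so it has the form $\phi(g)=\int_K\langle f(kg),\tilde f(k)\rangle\,dk$. Define $\chi(bk)=\prod_j|b_{jj}|^{\xi_j}$ for $b\in B$ and $k\in K$. The functions $f,\tilde f$ take finitely many values on $K$. Apply Lemma \ref{lem:CHH} to each $\tau_i$, and then the formula for $\Xi$ by induction in stages \cite[Lem II.1.6]{Wal}. This gives
\[
|\phi(g)|\le C_\phi\,\Xi(g)\max_{k\in K}\chi(kg).
\]
Let $a$ be dominant and $b\in B\cap Kt_aK$. The product $b_{11}\cdots b_{jj}$ is a $j\times j$ minor of $b$, so its absolute value is at most $q^{-(a_{N-j+1}+\dots+a_N)}$, with equality for $j=N$. Partial summation and the symmetry of $\xi$ now give
\[
\chi(b)\le q^{\sum_j\xi_ja_j}=q^{\sum_i(a_i-a_{i+1})\sigma_i}.
\]
The set $Kt_aK$ has volume $\ll\delta(t_a)^{-1}=q^{\sum_i(a_i-a_{i+1})i(N-i)}$. By \eqref{eq:HC} and the Cartan decomposition, $\phi$ is therefore $L^p$ modulo $Z_G$ as soon as
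\[
p\sigma_i+(1-p/2)\,i(N-i)<0\qquad\text{for all }1\le i<N.
\]
This proves the second claim.
\end{proof}

\subsection{Uncertainty Principle}

\begin{thm}\label{thm:unc}
For $N\geq2$ and $\pi$ irreducible and unitarizable, we have $g(\pi)\le1-2/p(\pi)\le g(\pi)^{1/2}+2/N$. If $\pi$ is of Arthur type, the term $2/N$ can be omitted.
\end{thm}

\begin{proof}
Let $d=\max d_j$. Some string of length $d$ has $x_j\ge0$, so $2\xi_1\ge d-1$. By \eqref{eq:g}, $g(\pi)\le(d-1)/(N-1)$. The lower bound now follows from Lemma \ref{lem:decay}.

For the upper bound, fix $1\le i<N$. The $i$ largest entries of $\xi$ consist of the top $\alpha_j$ entries of the $j$th string, for some $\alpha_j$ with $\sum\alpha_j=i$. Put $\beta_j=d_j-\alpha_j$, so that $\sum\beta_j=N-i$. Summing each string gives
\[
2\sigma_i=\sum_j\alpha_j\beta_j+2\sum_j\alpha_jx_j.
\]
The last term is $0$ for Arthur type. In general it equals $-2\sum\beta_jx_j$, so it is at most $\min(i,N-i)\le\frac2N\,i(N-i)$.

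It remains to show that $\sum\alpha_j\beta_j\le g(\pi)^{1/2}\,i(N-i)$. The function $\alpha\beta/(\alpha+\beta-1)$ is nondecreasing in each variable for $\alpha,\beta\ge1$. So whenever $\alpha_j\beta_j\ne0$,
\[
\frac{\alpha_j\beta_j}{d_j-1}\le\frac{i(N-i)}{N-1}.
\]
By Cauchy--Schwarz, we also have
\[
\sum_j\frac{\alpha_j\beta_j}{d_j}=i-\sum_j\frac{\alpha_j^2}{d_j}\le\frac{i(N-i)}N.
\]
A second application of Cauchy--Schwarz, together with \eqref{eq:g}, gives
\[
\Bigl(\sum_j\alpha_j\beta_j\Bigr)^2\le\Bigl(\sum_jd_j(d_j-1)\Bigr)\sum_{\alpha_j\beta_j\neq0}\frac{\alpha_j\beta_j}{d_j}\cdot\frac{\alpha_j\beta_j}{d_j-1}\le g(\pi)\,i^2(N-i)^2.
\]
Lemma \ref{lem:decay} completes the proof.
\end{proof}

\begin{thebibliography}{GLMS26}

\bibitem[BZ76]{BZ76} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

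\bibitem[BZ77]{BZ77} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.

\bibitem[CHH88]{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[DGM25]{DGM} R.~Dalal, M.~Gerbelli-Gauthier and S.~Marshall, \emph{Uniform bounds and uncertainty for asymptotics of representations of $p$-adic $\GL_N$}, arXiv:2511.11063.

\bibitem[GLMS26]{GLMS} I.~Glazer, E.~Lapid, Z.~Mao and M.~Shusterman, \emph{Linear support bounds for supercuspidal matrix coefficients of $p$-adic groups}, arXiv:2611.27688.

\bibitem[How77]{How} R.~Howe, \emph{Some qualitative results on the representation theory of $Gl_n$ over a $p$-adic field}, Pacific J. Math. \textbf{73} (1977), 479--538.

\bibitem[Lap19]{Lap} E.~Lapid, \emph{On the support of matrix coefficients of supercuspidal representations of the general linear group over a local non-archimedean field}, arXiv:1802.07154.

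\bibitem[LM16]{LM} E.~Lapid and A.~M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. \textbf{22} (2016), 2347--2400.

\bibitem[MS19]{MS} S.~Marshall and S.~W. Shin, \emph{Endoscopy and cohomology in a tower of congruence manifolds for $U(n,1)$}, Forum Math. Sigma \textbf{7} (2019).

\bibitem[MW87]{MW} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

\bibitem[Suz22]{Suz} K.~Suzuki, \emph{Gelfand--Kirillov dimension of representations of $\GL_n$ over a non-archimedean local field}, arXiv:2208.05139.

\bibitem[Tad86]{Tad} M.~Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 335--382.

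\bibitem[Var14]{Var} S.~Varma, \emph{On a result of Moeglin and Waldspurger in residual characteristic $2$}, Math. Z. \textbf{277} (2014), 1027--1048.

\bibitem[Wal03]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[Zel80]{Zel} A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
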